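\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\mathord{\downarrow}}

\begin{document}

\title[Beyond hierarchical cubes]{Beyond hierarchical cubes: existence and uniqueness of hard-core Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hard-core gas on a countable graph, allowing infinite degrees and arbitrary activities. There is at most one Gibbs measure for every activity if and only if no infinite path alternates between two independent sets. On the larger class of graphs without an infinite induced path, we give necessary and sufficient conditions for existence and describe all Gibbs measures. The theorem of Jansen and Neumann on hierarchical cubes is a special case.
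\end{abstract}

\maketitle

\section{Introduction}

\noindent The starting point of this article is the gas of non-overlapping dyadic cubes introduced by Jansen \cite{J}. Jansen and Neumann \cite[Theorem~2.3]{JN} treated cubes of all sidelengths $2^j$, $j\in\Z$, with arbitrary activities. They proved that there is never more than one Gibbs measure, and that there is one exactly when two summability conditions hold. Their proof descends through the tree of cubes and, as they point out, adapts to similar trees. Here we ask which hard-core systems behave in this way. The cubes are replaced by the vertices of an arbitrary countable graph, in which adjacent vertices exclude each other.

For uniqueness the answer is complete. By Theorem~\ref{thm:uniqueness}, a graph has at most one Gibbs measure for every activity if and only if it has no \emph{alternating ray}, that is, no infinite path whose even vertices and whose odd vertices each form an independent set.

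Theorem~\ref{thm:existence} gives an existence criterion for all these graphs, and more generally for all graphs without an induced ray. It also classifies the Gibbs measures. The order parameter is the set of vertices of positive activity that have only finitely many occupied neighbours. Its possible values are characterised by a divergence condition and a convergence condition, and each value belongs to one explicit measure. On any graph with an induced ray, this classification fails for some activity (Proposition~\ref{prop:coexistence}).

Often only one value of the order parameter has to be tested. For an arbitrary countable family of sets that are pairwise nested or disjoint, we recover exactly the two conditions of \cite{JN} (Theorem~\ref{thm:laminar}). Theorem~\ref{thm:thin} identifies the value for a wider class, which includes chordal graphs without induced rays and mixtures of partially overlapping shapes. In the generality of Theorem~\ref{thm:existence}, however, the search for a value cannot be replaced by countably many convergence tests: the activities that admit a Gibbs measure may form a non-Borel set (Proposition~\ref{prop:nonborel}).

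Let us place the arguments in the literature. On locally finite graphs, Gibbs measures exist by compactness \cite{G}. With infinite degrees this fails, already for the complete graph, see \cite[Section~4]{Br}. Our uniqueness proof builds on the exchange of disagreement clusters between two independent samples, due to van den Berg \cite{vdB} and applied to the hard-core gas by van den Berg and Steif \cite{vdBS}. For disagreement percolation for point processes, see \cite{HH,BL,Be}. Those arguments rely on finite clusters. With infinite degrees, a cluster without an infinite path need not be finite, and Lemma~\ref{lem:disagreement} overcomes this difficulty.

The existence proof uses a recursion for ratios of partition functions. On finite graphs it is an elementary identity, related to the tree recursions of \cite{SS,W} and the induced path trees of \cite{LR}. The point here is that it determines the ratios even when the partition functions are infinite. From \cite{JN} we take the definition of Gibbs measures by the GNZ equation and the device of summing that equation over finite configurations.

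Section~\ref{sec:results} contains the definitions and statements, and Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:results}

\subsection{Existence and uniqueness of Gibbs measures}

Let $G$ be a simple graph with countable vertex set $V$. Subsets of $V$ are identified with the subgraphs they induce. For $A,W\subset V$, let $N(A)$ be the set of vertices with a neighbour in $A$, and put
\[
 N[A]:=A\cup N(A),\qquad W_A:=W\setminus N[A].
\]
Braces around singletons are often omitted. A set is \emph{independent} if it contains no two adjacent vertices. We write $\cI(A)$ for the collection of finite independent subsets of $A$, including $\varnothing$. An \emph{activity} is a map $z:V\to\R_+=[0,\infty)$, and $z^I:=\prod_{v\in I}z(v)$. We use the convention $a/\infty=0$ for $a\in\R_+$. The space $\Omega\cong\{0,1\}^V$ of all sets $\omega\subset V$ carries the product topology and its Borel $\sigma$-algebra.

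\begin{definition}
The set $\cG(z)$ of Gibbs measures consists of the probability measures $\P$ on $\Omega$ that satisfy the GNZ equation
\begin{equation}\label{eq:gnz}
 \E\bigl[\one_{\{\omega\ni v\}}f(\omega\setminus v)\bigr]
 =z(v)\,\E\bigl[\one_{\{\omega\cap N[v]=\varnothing\}}f(\omega)\bigr]
\end{equation}
for all $v\in V$ and all measurable $f:\Omega\to\R_+$.
\end{definition}

\noindent Under a Gibbs measure, $\omega$ is almost surely an independent subset of $\{z>0\}$. If $V$ is the set of dyadic cubes and adjacency means overlap, this is the definition of \cite{JN}.

A \emph{ray} is a sequence $v_0,v_1,\ldots$ of distinct vertices in which consecutive terms are adjacent. It is \emph{induced} if no other two terms are adjacent. It is \emph{alternating} if $\{v_0,v_2,\ldots\}$ and $\{v_1,v_3,\ldots\}$ are independent. Every induced ray is alternating.

\begin{theorem}\label{thm:uniqueness}
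One has $|\cG(z)|\leq1$ for every activity $z$ if and only if $G$ has no alternating ray.
\end{theorem}

\noindent Now suppose only that $G$ has no induced ray. For $U\subset W\subset V$, define the \emph{relative partition function} $\Xi(W|U)\in[1,\infty]$ by
\begin{equation}\label{eq:rec}
 \Xi(W|U)=1+\sum_{\varnothing\neq I\in\cI(W\setminus U)}\frac{z^I}{\Xi(U|U_I)}.
\end{equation}
Every branch of this recursion terminates (Lemma~\ref{lem:wf}), so it has exactly one solution. In particular $\Xi(U|U)=1$, and
\[
 \Xi(W):=\Xi(W|\varnothing)=\sum_{I\in\cI(W)}z^I
\]
is the usual partition function. For finite $W$ one has $\Xi(W|U)=\Xi(W)/\Xi(U)$. The summands in \eqref{eq:rec} take over the role of the effective activities of \cite{J,JN}.

\begin{definition}
A set $X\subset\{z>0\}$ is admissible if the following two conditions hold.
\begin{itemize}
\item[(i)] For every $v\notin X$ with $z(v)>0$,
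\[
 \sup\bigl\{\Xi(X|X\setminus\Lambda):\ \Lambda\subset X\cap N(v)\text{ finite}\bigr\}=\infty.
\]
\item[(ii)] For every finite $F\subset X$,
\[
 \Xi(X|X_F)<\infty.
\]
\end{itemize}
\end{definition}

\noindent The order parameter mentioned in the introduction is
\[
 \mathsf X(\omega):=\{v\in V:\ z(v)>0,\ |\omega\cap N(v)|<\infty\}.
\]

\begin{theorem}\label{thm:existence}
Suppose that $G$ has no induced ray. Then $\cG(z)\neq\varnothing$ if and only if there is an admissible set. More precisely:
\begin{itemize}
\item[(a)] For every admissible $X$, there is exactly one $\P_X\in\cG(z)$ under which $\mathsf X(\omega)=X$ almost surely. It is carried by the independent subsets of $X$ and satisfies
\begin{equation}\label{eq:PX}
 \P_X(\omega\supset I)=\frac{z^I}{\Xi(X|X_I)},\qquad I\in\cI(X).
\end{equation}
\item[(b)] The admissible sets form a Borel subset of $\Omega$. The map $\nu\mapsto\int\P_X\,\nu(\mathrm dX)$ is a bijection from the probability measures on this subset onto $\cG(z)$.
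\end{itemize}
\end{theorem}

\noindent Condition~(ii) makes it possible to build a Gibbs measure inside $X$. Condition~(i) says that this measure blocks all other vertices of positive activity. If $G$ has no alternating ray, both theorems apply and there is at most one admissible set. On the complete bipartite graph with two infinite sides and $z\equiv1$, each side is admissible.

\subsection{Explicit criteria}\label{subsec:explicit}

A countable family $V$ of non-empty sets is \emph{laminar} if any two members are nested or disjoint. Distinct members are adjacent if they intersect. A member need not have a parent or children, and chains may have any countable order type. Put
\[
 \dn B:=\{B'\in V:B'\subset B\},\qquad \Xi_B:=\Xi(\dn B),\qquad
 \widehat z(B):=\frac{z(B)}{\Xi(\dn B\setminus\{B\})}.
\]

\begin{theorem}\label{thm:laminar}
For a laminar family, $|\cG(z)|\leq1$. Equality holds if and only if
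\begin{itemize}
\item[(i$'$)] $\sum_{B\subset\Lambda:\,\Xi_B<\infty}z(B)=\infty$ for every $\Lambda\in V$ with $\Xi_\Lambda=\infty$, and
\item[(ii$'$)] $\sum_{B'\supset B}\widehat z(B')<\infty$ for every $B\in V$.
\end{itemize}
\end{theorem}

\noindent For dyadic cubes this is \cite[Theorem~2.3]{JN}. Conditions~(i$'$) and (ii$'$) express the admissibility of $\{B:z(B)>0,\ \Xi_B<\infty\}$.

A single candidate is available without any nesting. Say that $G$ has \emph{thin boundaries} if, for every vertex $v$ and every component $C$ of $V_v$, the set $N(v)\cap N(C)$ has no infinite independent subset. Chordal graphs have this property. Indeed, two non-adjacent vertices of $N(v)\cap N(C)$, a shortest path joining them through $C$, and $v$ would form an induced cycle of length at least four.

\begin{theorem}\label{thm:thin}
Suppose that $G$ has thin boundaries and no induced ray. Then $|\cG(z)|\leq1$, with equality if and only if
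\[
 \{v\in V:\ z(v)>0,\ \Xi(V|V_v)<\infty\}
\]
is admissible. In that case the Gibbs measure satisfies $\P(\omega\supset I)=z^I/\Xi(V|V_I)$ for all $I\in\cI(V)$. Equality holds for every $z$ if and only if $G$ has no infinite clique.
\end{theorem}

\begin{example}
Let a particle be any non-empty proper union of the $2^d$ children of a dyadic cube, called its host, and forbid overlap. For $d=2$ this is a mixture of squares, dominoes, diagonal pairs and L-shapes on all scales. It is not laminar, and its graph is not chordal. Overlapping particles with different hosts are nested.

On an alternating ray of any overlap graph, $v_n$ and $v_{n+1}$ cannot be nested for $n\geq1$, because the other neighbour of the smaller one would meet the larger one. Here $v_1,v_2,\ldots$ would therefore share a host, which is impossible. So there is no alternating ray. Moreover, a particle in $N(v)\cap N(C)$ either shares the host of $v$ or contains $v$, so boundaries are thin. Hence Theorem~\ref{thm:thin} applies.
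\end{example}

\subsection{Coexistence and sharpness}

The next statement gives one implication of Theorem~\ref{thm:uniqueness}, even with strictly positive activities. Its mechanism resembles that of inhomogeneous Ising chains, cf.\ \cite[Chapter~6]{G}.

\begin{prop}\label{prop:coexistence}
Let $v_0,v_1,\ldots$ be an alternating ray. Suppose that $z$ is positive on the ray and summable off the ray, and that $\sum_n z(v_n)/z(v_{n+1})<\infty$. Then there are two mutually singular Gibbs measures. If the ray is induced and $z$ vanishes off it, then $\mathsf X(\omega)=\{v_0,v_1,\ldots\}$ almost surely under both.
\end{prop}

\noindent Thus the law of $\mathsf X$ determines the Gibbs measure for every activity if and only if $G$ has no induced ray.

\begin{example}
Uniqueness is lost if children are replaced by grandchildren in the previous example. The intervals $[2^n,2^{n+2})$, $n\in\N_0$, each consist of three quarters of a dyadic interval, and they form an induced ray. Give each such interval $B$ the activity $\exp(\mu|B|)$ with $\mu>0$, and all other particles the activity zero. Then Proposition~\ref{prop:coexistence} applies.
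\end{example}

\noindent Conditions like (i$'$) and (ii$'$) define Borel sets of activities. No criterion of that kind covers all the graphs of Theorem~\ref{thm:existence}.

\begin{prop}\label{prop:nonborel}
There is a countable graph without induced rays for which $\{z:\cG(z)\neq\varnothing\}$ is not a Borel subset of $\R_+^V$.
\end{prop}

\begin{remark}
For graphs with no alternating ray whose boundaries are not thin, Theorem~\ref{thm:existence} characterises the unique admissible set, when there is one, but we have no closed formula for it. We give no general existence criterion for graphs with induced rays.
\end{remark}

\section{Proofs}\label{sec:proofs}

\noindent Subsection~\ref{subsec:p-unique} collects some operations on Gibbs measures and proves the uniqueness theorem. In Subsection~\ref{subsec:p-exist} we show that relative partition functions are multiplicative and use this to construct $\P_X$. Subsection~\ref{subsec:p-explicit} derives the explicit criteria.

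\subsection{Proofs of Theorem~\ref{thm:uniqueness} and Proposition~\ref{prop:coexistence}}\label{subsec:p-unique}

In this subsection $G$ is arbitrary. For $W\subset V$, write $\cG_W:=\cG(z\one_W)$. Iterating \eqref{eq:gnz} gives
\begin{equation}\label{eq:multi}
 \E\bigl[\one_{\{\omega\supset I\}}f(\omega\setminus I)\bigr]
 =z^I\,\E\bigl[\one_{\{\omega\subset W_I\}}f(\omega)\bigr]
\end{equation}
for $\P\in\cG_W$ and $I\in\cI(W)$.

\begin{lemma}\label{lem:basic}
Let $U\subset W\subset V$.
\begin{itemize}
\item[(a)] Every $\P\in\cG_W$ satisfies
\begin{equation}\label{eq:sum}
 \P(|\omega\setminus U|<\infty)=\sum_{I\in\cI(W\setminus U)}z^I\,\P(\omega\subset U_I).
\end{equation}
This is positive if and only if $\P(\omega\subset U)>0$, and then $\P(\,\cdot\mid\omega\subset U)\in\cG_U$.
\item[(b)] Let $\Q\in\cG_U$ with $Z:=\sum_{I\in\cI(W\setminus U)}z^I\,\Q(\omega\subset U_I)<\infty$. Then
\[
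 \E_\P[f]:=\frac1Z\sum_{I\in\cI(W\setminus U)}z^I\,
 \E_\Q\bigl[\one_{\{\omega\subset U_I\}}f(\omega\cup I)\bigr]
\]
defines a measure $\P\in\cG_W$ with $\P(\omega\subset U)=1/Z$.
\item[(c)] $\cG_W\neq\varnothing$ if and only if $\cG_C\neq\varnothing$ for every component $C$ of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $f=\one_{\{\omega\subset U\}}$, Eq.~\eqref{eq:multi} reads $\P(\omega\setminus U=I)=z^I\P(\omega\subset U_I)$. Sum over $I$. The positivity statement follows from $U_I\subset U_\varnothing=U$. For the conditional measure, apply \eqref{eq:gnz} at $v\in U$ to $f\one_{\{\omega\subset U\}}$.

(b) We check \eqref{eq:gnz}. For $v\in U$, only sets $I$ with $I\cap N[v]=\varnothing$ contribute to either side. For each of them, the identity is the GNZ equation of $\Q$. For $v\in W\setminus U$, the left side is a sum over the sets $I\cup v$ with $I\cap N[v]=\varnothing$. The event $\{\omega\subset U_{I\cup v}\}$ equals $\{\omega\subset U_I,\ \omega\cap N[v]=\varnothing\}$, so the term of $I\cup v$ on the left equals the term of $I$ on the right. For $v\notin W$ both sides vanish.

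(c) The law of $\omega\cap C$ under a measure in $\cG_W$ belongs to $\cG_C$. Conversely, take the union of independent samples on the components.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coexistence}]
Let $U=\{v_0,v_2,\ldots\}$. Let $\Q\in\cG_U$ occupy the vertices $v\in U$ independently with probabilities $z(v)/(1+z(v))$. Since $z(v_n)\to\infty$, it almost surely occupies infinitely many. For $I\in\cI(V\setminus U)$, the event $\{\omega\subset U_I\}$ requires $v_{n+1}\notin\omega$ whenever $v_n\in I$. So in Lemma~\ref{lem:basic}(b) with $W=V$,
\[
 Z\leq\prod_{n\text{ odd}}\Bigl(1+\frac{z(v_n)}{1+z(v_{n+1})}\Bigr)
 \prod_{v\text{ off the ray}}\bigl(1+z(v)\bigr)<\infty.
\]
The resulting Gibbs measure occupies infinitely many even and finitely many odd vertices of the ray. Exchanging the parities gives the second measure. In the last case of the proposition, every $v_n$ has at most two occupied neighbours.
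\end{proof}

\noindent The converse rests on the following form of disagreement percolation, which needs no assumption on the degrees.

\begin{lemma}\label{lem:disagreement}
Let $\P,\P'\in\cG(z)$ be distinct. Then there is an event of positive $\P\otimes\P'$-probability on which the symmetric difference $\omega\triangle\omega'$ contains a ray.
\end{lemma}

\begin{proof}
Put $\mu=\P\otimes\P'$ and $D=\omega\triangle\omega'$. Let $\lambda$ be the law of $D$, and let $(\mu_D)_{D\in\Omega}$ be a regular conditional distribution of $\mu$ given $D$. After a change on a null set, every $\mu_D$ is carried by the pairs with symmetric difference $D$.

For $A\subset V$, let $S_A:\Omega^2\to\Omega^2$ exchange $\omega$ and $\omega'$ on all components of $D$ that meet $A$. This map is measurable and leaves $D$ unchanged. Consider the Borel sets
\[
 \mathcal D_v:=\{D\in\Omega:\ \mu_D\text{ is invariant under }S_v\}.
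\]
If $v\notin D$, then $D\in\mathcal D_v$.

\emph{Step 1: if $D\in\bigcap_{u\in A}\mathcal D_u$, then $\mu_D$ is invariant under $S_A$.} Enumerate the components of $D$ that meet $A$. The exchange on the first $n$ of them is a composition of maps $S_u$ with $u\in A$, so it preserves $\mu_D$. These exchanges converge pointwise to $S_A$ in the product topology. Apply dominated convergence to continuous test functions.

\emph{Step 2: removal of a vertex.} Fix $v$. For measurable $f\geq0$ on $\Omega^2$, put
\begin{multline*}
 Lf(\omega,\omega'):=\one_{\{v\notin\omega\cup\omega'\}}\Bigl(
 \one_{\{\omega\cap N(v)=\varnothing\}}f(\omega\cup v,\omega')\\
 +\one_{\{\omega'\cap N(v)=\varnothing\}}f(\omega,\omega'\cup v)\Bigr).
\end{multline*}
The GNZ equations of $\P$ and $\P'$ give
\begin{equation}\label{eq:L}
 \E_\mu\bigl[\one_{\{D\ni v\}}f\bigr]=z(v)\,\E_\mu[Lf].
\end{equation}
Suppose $v\notin\omega\cup\omega'$, and let $(\eta,\eta')=S_{N(v)}(\omega,\omega')$. On $N(v)$ we have $\eta=\omega'$ and $\eta'=\omega$. The component of $v$ in $D\cup v$ consists of $v$ and the components of $D$ that meet $N(v)$. Hence
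\[
 S_v(\omega\cup v,\omega')=(\eta,\eta'\cup v),\qquad
 S_v(\omega,\omega'\cup v)=(\eta\cup v,\eta').
\]
Since exchanges also preserve $\omega\cup\omega'$, it follows that
\begin{equation}\label{eq:intertwine}
 L(f\circ S_v)=(Lf)\circ S_{N(v)}.
\end{equation}
Now let
\[
 \mathcal E_v:=\{D:\ v\in D,\ D\setminus v\in\mathcal D_u\text{ for all }u\in N(v)\}.
\]
If $f$ vanishes outside $\{D\in\mathcal E_v\}$, then $Lf$ vanishes outside $\{D\in\bigcap_{u\in N(v)}\mathcal D_u\}$. By \eqref{eq:L}, \eqref{eq:intertwine} and Step~1,
\[
 \E_\mu[f\circ S_v]=z(v)\,\E_\mu\bigl[(Lf)\circ S_{N(v)}\bigr]=z(v)\,\E_\mu[Lf]=\E_\mu[f].
\]
Take for $f$ a function of $D$ supported in $\mathcal E_v$, multiplied by one of the countably many cylinder indicators. This shows that $\lambda(\mathcal E_v\setminus\mathcal D_v)=0$.

\emph{Step 3: construction of the ray.} The set $\mathcal N:=\bigcup_v(\mathcal E_v\setminus\mathcal D_v)$ is $\lambda$-null. If $\mathcal M$ is any Borel null set, then so is $\{D:D\setminus v\in\mathcal M\}$. This follows from \eqref{eq:L} with $f=\one_{\{D\setminus v\in\mathcal M\}}$, for which $Lf\leq2\cdot\one_{\{D\in\mathcal M\}}$. By induction, almost every $D$ satisfies $D\setminus F\notin\mathcal N$ for all finite $F\subset V$.

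The map $S_V$ interchanges $\omega$ and $\omega'$, so it does not preserve $\mu$. By Step~1, with positive probability $D$ has the property just stated and also $D\notin\mathcal D_{v_0}$ for some $v_0$. Fix such a $D$.

Suppose that $v_0,\ldots,v_n$ have been chosen with $D_n:=D\setminus\{v_0,\ldots,v_{n-1}\}\notin\mathcal D_{v_n}$. Then $v_n\in D_n$. Since $D_n\notin\mathcal N$, we have $D_n\notin\mathcal E_{v_n}$. So there is $v_{n+1}\in N(v_n)$ with $D_n\setminus v_n\notin\mathcal D_{v_{n+1}}$. The sequence constructed in this way is a ray in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
A ray in the symmetric difference of two independent sets is alternating. So Lemma~\ref{lem:disagreement} gives uniqueness when there is no alternating ray. If there is one, apply Proposition~\ref{prop:coexistence} with $z(v_n)=2^{n^2}$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:existence} and Proposition~\ref{prop:nonborel}}\label{subsec:p-exist}

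In this subsection $G$ has no induced ray. We use this in the following form:
\begin{equation}\label{eq:koenig}
 \text{a locally finite set $K\subset V$ with finitely many components is finite.}
\end{equation}
Indeed, by K\H{o}nig's lemma an infinite component would contain a geodesic ray, and geodesic rays are induced.

Call the pairs $(U,U_I)$ with $\varnothing\neq I\in\cI(W\setminus U)$ the \emph{successors} of $(W,U)$.

\begin{lemma}\label{lem:wf}
There is no infinite sequence of pairs, each a successor of the previous one. Consequently, \eqref{eq:rec} has exactly one $[1,\infty]$-valued solution on every family of pairs that is closed under taking successors.
\end{lemma}

\begin{proof}
Let $(W_n,U_n)_{n\in\N_0}$ be such a sequence, with corresponding sets $I_n\subset W_n\setminus U_n$. These sets are finite, non-empty and pairwise disjoint. We have $I_{n+1}\subset N(I_n)$. For $m\geq n+2$, the set $I_m\subset W_{n+2}=(U_n)_{I_n}$ does not meet $N(I_n)$. Thus $\bigcup_nI_n$ is infinite and locally finite, and each of its components meets $I_0$. This contradicts \eqref{eq:koenig}. The second assertion is the principle of well-founded recursion.
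\end{proof}

\noindent The next identity is obvious for finite graphs. In general there are no finite partition functions to cancel.

\begin{lemma}\label{lem:chain}
Let $X$ satisfy Condition~(ii), and put $\mathcal S=\{X_F:F\subset X\text{ finite}\}$. For all $T\subset U\subset W$ in $\mathcal S$,
\begin{equation}\label{eq:chain}
 \Xi(W|T)=\Xi(W|U)\,\Xi(U|T)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $\Xi(W|U)\leq\Xi(X|U)<\infty$ for all $U\subset W$ in $\mathcal S$. Thus all quantities below are finite. Split an independent subset of $W\setminus T$ into its part $I$ outside $U$ and its part $J$ inside $U$. As $U_I\setminus T=U_I\setminus T_I$, we get
\begin{equation}\label{eq:split}
 \Xi(W|T)=\sum_{I\in\cI(W\setminus U)}z^I
 \sum_{J\in\cI(U_I\setminus T_I)}\frac{z^J}{\Xi(T|T_{I\cup J})}.
\end{equation}
For $I=\varnothing$ the inner sum is $\Xi(U|T)$. Suppose that \eqref{eq:chain} holds for the triples
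\[
 (\alpha)\ \ (T,T_I,T_{I\cup J}),\qquad
 (\beta)\ \ (U,T,T_I),\qquad
 (\gamma)\ \ (U,U_I,T_I),
\]
for all $I\neq\varnothing$ and $J$ in \eqref{eq:split}. By $(\alpha)$ and \eqref{eq:rec}, the inner sum equals $\Xi(U_I|T_I)/\Xi(T|T_I)$. By $(\beta)$ and $(\gamma)$, this equals $\Xi(U|T)/\Xi(U|U_I)$. Summing over $I$ gives \eqref{eq:chain} for $(W,U,T)$.

Hence, if \eqref{eq:chain} fails for one triple, it fails along an infinite sequence $(W_n,U_n,T_n)$, each term obtained from the previous one by a step of type $\alpha$, $\beta$ or $\gamma$. Let $K_n$ be $I\cup J$ if the $n$-th step has type $\alpha$, and $I$ otherwise. In all cases
\[
 \varnothing\neq K_n\subset W_n\setminus(T_n\cup W_{n+1}),\qquad
 W_{n+1}\subset U_n,\qquad T_{n+1}=(T_n)_{K_n}.
\]
In particular the finite sets $K_n$ are pairwise disjoint, and $K:=\bigcup_nK_n$ is infinite.

A step of type $\gamma$ replaces $(W_n,U_n)$ by a successor. By Lemma~\ref{lem:wf}, infinitely many steps therefore have type $\alpha$ or $\beta$. At these steps, $W_{n+2}\subset U_{n+1}\subset T_n$. The sequences $(W_n)$ and $(T_n)$ decrease, so $K\setminus T_m$ is finite for every $m$.

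A vertex of $K_m$ has no neighbour in $T_{m+1}$, so $K$ is locally finite. A vertex of $K_n$ lies outside $T_n=(T_0)_{K_0\cup\dots\cup K_{n-1}}$. It therefore belongs to the finite set $K\setminus T_0$ or has a neighbour in some $K_m$ with $m<n$. So $K$ has finitely many components, contradicting \eqref{eq:koenig}.
\end{proof}

\noindent We can now give Condition~(ii) its probabilistic meaning.

\begin{lemma}\label{lem:PX}
A set $X\subset\{z>0\}$ satisfies Condition~(ii) if and only if there is $\P_X\in\cG_X$ under which $\omega\cap N(v)$ is almost surely finite for every $v\in X$. This measure is unique and satisfies \eqref{eq:PX}. Moreover,
\begin{equation}\label{eq:void}
 \P_X(\omega\subset U)=1/\Xi(X|U)
\end{equation}
whenever $X_F\subset U\subset X$ for some finite $F\subset X$.
\end{lemma}

\begin{proof}
Let $\P$ be such a measure, and let $\mathcal U$ be the family of sets $U$ in the statement. For $U\in\mathcal U$, the set $\omega\setminus U$ is almost surely finite, so $\P(\omega\subset U)>0$ by Lemma~\ref{lem:basic}(a). For $U\subset W$ in $\mathcal U$, apply \eqref{eq:sum} to $\P(\,\cdot\mid\omega\subset W)$. This gives
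\[
 \P(\omega\subset W)=\sum_{I\in\cI(W\setminus U)}z^I\,\P(\omega\subset U_I).
\]
Thus $\P(\omega\subset W)/\P(\omega\subset U)$ solves \eqref{eq:rec} on a family closed under successors, and equals $\Xi(W|U)$ by Lemma~\ref{lem:wf}. Taking $W=X$ gives \eqref{eq:void} and Condition~(ii). Eq.~\eqref{eq:PX} follows from \eqref{eq:multi}, and it determines $\P$.

Conversely, assume Condition~(ii) and put $h(F):=1/\Xi(X|X_F)$. For finite $F\subset F'\subset X$, Lemma~\ref{lem:chain} and \eqref{eq:rec} give
\begin{equation}\label{eq:harmonic}
 \sum_{J\in\cI(X_F\setminus X_{F'})}z^J\,h(F'\cup J)=h(F')\,\Xi(X_F|X_{F'})=h(F).
\end{equation}
Define
\[
 p_F(I):=z^I\,h(F\cup I),\qquad I\in\cI(X\setminus X_F).
\]
By \eqref{eq:harmonic} for the pair $\varnothing\subset F$, this is a probability distribution. The elements of $\cI(X\setminus X_{F'})$ with trace $I$ on $X\setminus X_F$ are the sets $I\cup J$ with $J\in\cI(X_{F\cup I}\setminus X_{F'\cup I})$. So \eqref{eq:harmonic} for the pair $F\cup I\subset F'\cup I$ shows that $p_F$ is a marginal of $p_{F'}$.

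Kolmogorov's extension theorem yields a random set $\omega\subset X$ such that $\omega\cap N[F]$ has law $p_F$ for every finite $F\subset X$. In particular these intersections are finite. If $v\in F$ and $I\cap N[v]=\varnothing$, then $p_F(I\cup v)=z(v)\,p_F(I)$. This is \eqref{eq:gnz} at $v\in X$ for cylinder functions, and hence for all $f$.
\end{proof}

\noindent Condition~(i) accounts for the remaining vertices.

\begin{lemma}\label{lem:block}
Let $X\subset\{z>0\}$ satisfy Condition~(ii). Then Condition~(i) and the statement $\P_X\in\cG(z)$ are both equivalent to
\begin{equation}\label{eq:block}
 \P_X(\omega\cap N[v]=\varnothing)=0\quad\text{for all $v\notin X$ with $z(v)>0$.}
\end{equation}
If they hold, then $\mathsf X(\omega)=X$ almost surely under $\P_X$.
\end{lemma}

\begin{proof}
By \eqref{eq:void}, the probability in \eqref{eq:block} is the infimum of $1/\Xi(X|X\setminus\Lambda)$ over finite $\Lambda\subset X\cap N(v)$. This gives the first equivalence. For the second, \eqref{eq:gnz} already holds at $v\in X$, and at $v\notin X$ its left side vanishes. Finally, \eqref{eq:block} and Lemma~\ref{lem:basic}(a) show that every $v\notin X$ with $z(v)>0$ almost surely has infinitely many occupied neighbours.
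\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $X$ is admissible, Lemmas~\ref{lem:PX} and~\ref{lem:block} provide $\P_X$. Conversely, let $\P\in\cG(z)$ with $\mathsf X(\omega)=X$ almost surely. Occupied vertices have no occupied neighbours, so $\omega\subset X$ almost surely and $\P\in\cG_X$. The same two lemmas show that $X$ is admissible and $\P=\P_X$. This proves (a).

For fixed $U\subset W\subset V$, Eq.~\eqref{eq:rec} gives
\[
 \Xi(X\cap W|X\cap U)=1+\sum_{\varnothing\neq I\in\cI(W\setminus U)}
 \frac{\one_{\{I\subset X\}}\,z^I}{\Xi(X\cap U|X\cap U_I)}.
\]
By well-founded induction on $(W,U)$, the left side is a Borel function of $X$. Hence admissibility is a Borel property and $X\mapsto\P_X$ is a probability kernel. Every mixture $\int\P_X\,\nu(\mathrm dX)$ is a Gibbs measure, and $\nu$ is the law of $\mathsf X$ under it.

Finally, let $\P\in\cG(z)$ be arbitrary. Apply \eqref{eq:gnz} to $f(\omega)g(\mathsf X(\omega))$, with $f$ a cylinder indicator and $g\geq0$ measurable. Since $\mathsf X(\omega\setminus v)=\mathsf X(\omega)$, the conditional law of $\P$ given $\mathsf X=X$ belongs to $\cG(z)$ for almost every $X$. By the first paragraph, almost every $X$ is admissible and has conditional law $\P_X$. This proves (b) and the existence criterion.
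\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonborel}]
Let $V$ be the set of finite words over $\N$. Two words are adjacent if neither is a prefix of the other. On an induced ray, $v_3$ and $v_4$ would be comparable with both of the incomparable words $v_0$ and $v_1$. They would then both be prefixes of $v_0$, and so not adjacent. Thus there is no induced ray.

Let $T\subset V$ be an infinite tree, that is, an infinite set closed under taking prefixes, and let $z=\one_T$. If $T$ has an infinite branch, occupy the words on it independently with probability $1/2$. Every other word is adjacent to all but finitely many of them, so this is a Gibbs measure. If $T$ has no infinite branch, all its independent subsets are finite. Eq.~\eqref{eq:sum} with $U=\varnothing$ would then read $1=\sum_{I\in\cI(T)}\P(\omega=\varnothing)$, which is impossible.

The trees with an infinite branch do not form a Borel set \cite[Theorem~27.1]{K}. The infinite trees do, and $T\mapsto\one_T$ is continuous, so the claim follows.
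\end{proof}

\subsection{Proofs of Theorems~\ref{thm:laminar} and~\ref{thm:thin}}\label{subsec:p-explicit}

By \eqref{eq:PX}, an admissible set can be read off from its measure:
\begin{equation}\label{eq:support}
 X=\{v\in V:\ \P_X(\omega\ni v)>0\}.
\end{equation}
We also use the elementary bounds, valid for all weights $y\geq0$,
\begin{equation}\label{eq:elementary}
 1+\sum_{v\in A}y(v)\leq\sum_{I\in\cI(A)}y^I\leq\exp\Bigl(\sum_{v\in A}y(v)\Bigr).
\end{equation}
The next lemma adapts two facts about cubes from \cite[Section~3.1]{JN}.

\begin{lemma}\label{lem:laminar}
Let $V$ be laminar and $B\in V$.
\begin{itemize}
\item[(a)] For every activity $y$ and every $\P\in\cG(y)$, one has $\P(\omega\cap N[B]=\varnothing)>0$ if and only if $\sum_{B'\subset B}y(B')<\infty$.
\item[(b)] If $\Xi_B<\infty$ and $A\subset V$ is closed under passing to larger members, then
\[
 \Xi_B=\Xi(\dn B\setminus A)\prod_{B'\in A\cap\dn B}\bigl(1+\widehat z(B')\bigr).
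\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that the sum is finite. As $\P(\omega\ni B')\leq y(B')$, almost surely only finitely many subsets of $B$ are occupied. At most one superset is occupied, so Lemma~\ref{lem:basic}(a) gives positivity. Conversely, take $U=V\setminus N[B]$ in \eqref{eq:sum} and keep the terms with $I\subset\dn B$, for which $U_I=U$. This gives $\P(\omega\subset U)\sum_{I\in\cI(\dn B)}y^I\leq1$.

(b) For a finite family, remove the members of $A\cap\dn B$ from $\dn B$ one at a time, always choosing a maximal remaining one, $B'$. At that moment $\dn B'$ is a component of the remaining graph. So the removal divides the partition function by $\Xi_{B'}/\Xi(\dn B'\setminus\{B'\})=1+\widehat z(B')$. In general, exhaust $\dn B$ by finite families containing $B$. The partition functions converge monotonically. The effective activities converge and are bounded by $z$, which is summable on $\dn B$, so the products converge as well.
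\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
On an alternating ray, $v_1$ and $v_2$ would be nested, and the other neighbour of the smaller one would meet the larger one. So there is no alternating ray, and Theorems~\ref{thm:uniqueness} and~\ref{thm:existence} apply. By \eqref{eq:support}, \eqref{eq:gnz} and Lemma~\ref{lem:laminar}(a), the only set that can be admissible is
\[
 X:=\{B\in V:\ z(B)>0,\ \Xi_B<\infty\}.
\]
Note that $\widehat z$ vanishes outside $X$, and that $z$ vanishes on $\dn B\setminus X$ if $B\in X$.

We first show that (ii) is equivalent to (ii$'$). Let $F\subset X$ be finite and $I\in\cI(X\setminus X_F)$. A member of $X_F$ that meets $B\in I$ is contained in $B$, so it has no neighbour in $X_{F\cup I}$. Hence $\Xi(X_F|X_{F\cup I})=\prod_{B\in I}\Xi((\dn B)_F)$, and
\[
 \Xi(X|X_F)=\sum_{I\in\cI(X\setminus X_F)}y^I,\qquad
 y(B):=\frac{z(B)}{\Xi((\dn B)_F)}.
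\]
Let $A$ be the set of members that contain an element of $F$. The other members of $X\setminus X_F$ are contained in an element of $F$, and $y\leq z$ is summable over them. By \eqref{eq:elementary}, $\Xi(X|X_F)$ is finite if and only if $y$ is summable over $X\cap A$. For $B\in X\cap A$,
\[
 \widehat z(B)\leq y(B)\leq\widehat z(B)\,\prod_{B_0\in F}\Xi_{B_0}\,
 \prod_{B'\in A}\bigl(1+\widehat z(B')\bigr).
\]
The lower bound holds because $(\dn B)_F\subset\dn B\setminus\{B\}$. The upper bound follows from Lemma~\ref{lem:laminar}(b) and $\Xi(\dn B\setminus A)\leq\Xi((\dn B)_F)\prod_{B_0\in F}\Xi_{B_0}$. So $\Xi(X|X_F)$ is finite if and only if $\widehat z$ is summable over $A$.

Thus (ii) is equivalent to (ii$'$) restricted to $B\in X$. The restriction is harmless. If $B$ has no superset in $X$, the sum in (ii$'$) vanishes. If $B\subset B_1\in X$, it exceeds the sum for $B_1$ by at most $\Xi_{B_1}$.

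Now assume (ii). By Lemma~\ref{lem:block} and Lemma~\ref{lem:laminar}(a) for the activity $z\one_X$, Condition~(i) is equivalent to (i$'$) restricted to sets $\Lambda$ with $z(\Lambda)>0$. This restriction is harmless too. Let $\Xi_\Lambda=\infty$. If some $\Lambda'\subset\Lambda$ has $z(\Lambda')>0$ and $\Xi_{\Lambda'}=\infty$, use the condition for $\Lambda'$. Otherwise the sum in (i$'$) equals $\sum_{B\subset\Lambda}z(B)$, which is infinite by \eqref{eq:elementary}.
\end{proof}

\noindent For graphs with thin boundaries we need one combinatorial observation.

\begin{lemma}\label{lem:clique}
If $G$ has thin boundaries and no induced ray, then every ray contains an infinite clique.
\end{lemma}

\begin{proof}
Let $H$ be the graph induced by a ray, and suppose that it has no infinite clique. By \eqref{eq:koenig}, no tail of the ray is locally finite. So infinitely many vertices have infinite degree in $H$, and two of them, $u$ and $v$, are not adjacent. Let $C$ be the component of $u$ in $V_v$.

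Start at a neighbour of $u$ that lies on the ray beyond $v$, and follow the ray to the first vertex in $N(v)$. This vertex belongs to $N(v)\cap N(C)$. The starting point can be arbitrarily late, so $N(v)\cap N(C)$ contains infinitely many vertices of $H$. By Ramsey's theorem it has an infinite independent subset, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Lemma~\ref{lem:clique} there is no alternating ray. Theorem~\ref{thm:uniqueness} gives $|\cG_W|\leq1$ for every $W\subset V$.

Suppose that $\P\in\cG(z)$. Let $F\subset V$ be finite and let $C$ be a component of $V_F$. The boundary $\partial C:=N(C)\setminus C$ is contained in $\bigcup_{v\in F}(N(v)\cap N(C))$. For each $v\in F$, the set $C$ lies in one component of $V_v$. So $\partial C$ has no infinite independent subset, and $\omega\cap\partial C$ is almost surely finite. By Lemma~\ref{lem:basic}(a), $\cG_{V\setminus\partial C}\neq\varnothing$. Since $C$ is a component of $V\setminus\partial C$, two applications of Lemma~\ref{lem:basic}(c) give $\cG_C\neq\varnothing$ and then $\cG_{V_F}\neq\varnothing$.

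For sets $W$ of the form $V_F$, write $\P^W$ for the unique element of $\cG_W$. For two such sets $U\subset W$, we claim that
\[
 \frac1{\P^W(\omega\subset U)}=\sum_{I\in\cI(W\setminus U)}z^I\,\P^U(\omega\subset U_I)
 \quad\text{in }[1,\infty].
\]
If the right side is finite, this follows from Lemma~\ref{lem:basic}(b) and uniqueness. If the left side is finite, then $\P^W(\,\cdot\mid\omega\subset U)=\P^U$, and \eqref{eq:sum} shows that the right side is finite too. This proves the claim.

Hence $1/\P^W(\omega\subset U)$ solves \eqref{eq:rec}, and it equals $\Xi(W|U)$ by Lemma~\ref{lem:wf}. By \eqref{eq:multi}, $\P(\omega\supset I)=z^I/\Xi(V|V_I)$. By \eqref{eq:support}, only the set in the statement can be admissible. The criterion now follows from Theorem~\ref{thm:existence}.

It remains to prove the last assertion. If $K$ is an infinite clique, then $\cG(\one_K)=\varnothing$ by \eqref{eq:sum} with $U=\varnothing$. Conversely, suppose that $\cG(z)=\varnothing$. By Lemma~\ref{lem:basic}(c), some component $C_0$ of $V$ has $\cG_{C_0}=\varnothing$. Pick $v_0\in C_0$. By Lemma~\ref{lem:basic}(b), $\cG_{C_0\setminus v_0}=\varnothing$. So some component $C_1$ of $C_0\setminus v_0$ has $\cG_{C_1}=\varnothing$, and it contains a neighbour $v_1$ of $v_0$. Iterating produces a ray, and Lemma~\ref{lem:clique} produces an infinite clique.
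\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB} J.~van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. \textbf{152} (1993), 161--166.

\bibitem{vdBS} J.~van den Berg and J.~E. Steif, \emph{Percolation and the hard-core lattice gas model}, Stochastic Process. Appl. \textbf{49} (1994), 179--197.

\bibitem{Be} S.~Betsch, \emph{Structural properties of Gibbsian point processes in abstract spaces}, arXiv:2201.11415.

\bibitem{BL} S.~Betsch and G.~Last, \emph{On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential}, arXiv:2108.06303.

\bibitem{Br} R.~Brice\~no, \emph{Counting independent sets in amenable groups}, arXiv:2107.14187.

\bibitem{G} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{HH} C.~Hofer-Temmel and P.~Houdebert, \emph{Disagreement percolation for Gibbs ball models}, arXiv:1709.04286.

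\bibitem{J} S.~Jansen, \emph{Thermodynamics of a hierarchical mixture of cubes}, J. Stat. Phys. \textbf{179} (2020); arXiv:1909.09546.

\bibitem{JN} S.~Jansen and J.~P. Neumann, \emph{Hierarchical cubes: Gibbs measures and decay of correlations}, J. Stat. Phys. \textbf{191} (2024), article 161; arXiv:2406.06249.

\bibitem{K} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LR} J.~Leake and N.~Ryder, \emph{Generalizations of the matching polynomial to the multivariate independence polynomial}, arXiv:1610.00805.

\bibitem{SS} A.~D. Scott and A.~D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

\bibitem{W} D.~Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. 38th ACM Symposium on Theory of Computing (2006), 140--149.

\end{thebibliography}

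\end{document}
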